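\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{abstract}
We give a short proof of Lisi's theorem that a hyperbolic rest point of an
autonomous Hamiltonian system has a homoclinic orbit when its energy level is
compact, of restricted contact type and Hamiltonian displaceable. On the level
with the rest point removed, a Reeb trajectory can cease to exist only by
converging to the rest point. This observation replaces the global study of the
unstable manifold.

Lisi also states the theorem assuming only that compact subsets of the punctured
level are displaceable. We do not prove that form, and we point out a gap in its
original proof. We prove a substitute which yields Lisi's application to
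Weinstein domains. Finally, an example in the plane shows that Lisi's theorem for
periodic time dependence is false as stated.
\end{abstract}
\title{Homoclinic orbits and incomplete Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note concerns the existence of orbits homoclinic to a hyperbolic rest point
of a Hamiltonian system. In $\R^{2n}$, such orbits were found variationally by
Coti Zelati, Ekeland and S\'er\'e \cite{CZES}, by Hofer and Wysocki \cite{HW} and
by S\'er\'e \cite{Sere}. Lisi \cite{Lisi} extended S\'er\'e's theorem to exact
symplectic manifolds by applying Mohnke's Lagrangian construction \cite{Mohnke}
to the unstable manifold. Our purpose is to simplify this proof, which is the
only one we know of in that generality.

We first fix terminology. Let $(W^{2n},\omega=d\lambda)$ be an exact symplectic
manifold. It has \textit{bounded geometry} if some compatible almost complex
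structure defines a complete metric with an upper bound on sectional curvature
and a positive lower bound on injectivity radius. Our sign convention is
$i_{X_H}\omega=-dH$. A set is \textit{displaceable} if a compactly supported
Hamiltonian isotopy moves its closure off itself. The \textit{Hofer norm}
$\|\Phi\|$ of the time one map of such an isotopy is the infimum of
$\int_0^1(\max F_t-\min F_t)\,dt$ over the Hamiltonians $F$ that generate $\Phi$.
An orbit is \textit{homoclinic} to $x_0$ if it is non-constant and tends to $x_0$
as $t\to\pm\infty$.

In the autonomous case we make the following standing assumption.
\begin{itemize}
\item[(H)] The function $H:W\to\R$ is $C^2$, the point $x_0$ is a hyperbolic zero
of $X_H$ with $H(x_0)=0$, the level $\Sigma=H^{-1}(0)$ is compact, and
$\lambda(X_H)>0$ on $\Sigma^*=\Sigma\setminus\{x_0\}$.
\end{itemize}

The main result is Lisi's autonomous theorem, in the form announced in the
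abstract of \cite{Lisi}. For $W=\R^{2n}$ it gives the theorem of S\'er\'e.

\begin{theorem}[Lisi]\label{T:main}
Assume \textup{(H)}, and let $W$ have bounded geometry. If $\Sigma$ is
displaceable, then $X_H$ has an orbit homoclinic to $x_0$.
\end{theorem}

Theorem 1.1 of \cite{Lisi} is printed with a weaker hypothesis:
\begin{itemize}
\item[(P)] $\Sigma\setminus U$ is displaceable for each neighbourhood $U$ of $x_0$.
\end{itemize}
\emph{We do not prove the theorem under \textup{(P)} alone.} The argument in
\cite{Lisi} does not do so either: it needs the unstable manifold, once it has
left $x_0$, to stay outside one fixed neighbourhood of $x_0$, and this is not
shown. We explain this at the end of Section~\ref{S:auto}, where we also check
that our proof covers that case. In place of (P), we have the following result,
in which the rest point again need not be displaced.

\begin{theorem}\label{T:side}
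Assume \textup{(H)}. Let $V$ be an open neighbourhood of $\Sigma$, and put
$V^-=V\cap\{H<0\}$. Suppose that $(V^-,\lambda)$ is identified with an open
subset of an exact symplectic manifold $(W',\lambda')$ of bounded geometry, and
that each compact subset of $V^-$ is displaceable in $W'$. Then $X_H$ has an
orbit homoclinic to $x_0$.
\end{theorem}

Taking $W'=W$, we see that (P) suffices once $\Sigma$ is thickened on one side,
however slightly, before $U$ is removed. No uniform bound on the Hofer norms is
needed. This recovers the application for which (P) is used in \cite{Lisi}.
Recall that a \textit{Weinstein domain} $(W,\omega,Y,F)$ carries an exhausting
Morse function $F$ and a gradient-like vector field $Y$ for $F$ with
$L_Y\omega=\omega$. If $W$ has boundary, this is a regular level of $F$.

\begin{corollary}[{\cite[Corollary 1.3]{Lisi}}]\label{C:Weinstein}
Let $x_0$ be the only critical point on the level $F=0$ of a Weinstein domain
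$(W^{2n},\omega,Y,F)$, and let all critical points in $\{F<0\}$ have index less
than $n$. If $x_0$ is hyperbolic for $X_F$, then some orbit of $X_F$ is
homoclinic to it.
\end{corollary}

Theorem 1.2 of \cite{Lisi} is an analogous statement for periodic time
dependence. The Hamiltonian in the next result satisfies all of its hypotheses,
so that statement is false.

\begin{proposition}\label{P:example}
Give $\C$ its standard Weinstein structure, with
$\lambda=\frac12(x\,dy-y\,dx)$. There is a smooth $H:\R/\Z\times\C\to\R$, with
$H_t(0)=0$ and complete flow, such that
\begin{enumerate}
\item the origin is a hyperbolic zero of each $X_{H_t}$, and a hyperbolic fixed
point of the time one map;
\item $\lambda(X_{H_t})-H_t>0$ away from the origin;
\item $H_t$ and $\lambda(X_{H_t})-H_t$ tend to $+\infty$ at infinity, uniformly
in $t$;
\item no orbit is homoclinic to the origin.
\end{enumerate}
\end{proposition}

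The strategy for Theorem~\ref{T:main} remains Lisi's: in the absence of
homoclinic orbits, one finds closed Lagrangians near $\Sigma$ that are too large
to be displaced. Most of the work in \cite{Lisi} goes into a primitive of
$\lambda$ on the whole immersed unstable manifold. Its small levels are shown to
be spheres, its growth is estimated outside a neighbourhood of $x_0$, and it is
proved to be proper. We need none of these steps. We use only a small unstable
disk, and follow one of its Legendrian submanifolds under the Reeb flow of
$\Sigma^*$. By the escape lemma for ordinary differential equations, either this
flow exists for all positive time or there is a homoclinic orbit. We also observe
that the Liouville flow fixes $x_0$, so no neighbourhood of $x_0$ has to be cut
out.

The Lagrangian is then given by one formula. It is Mohnke's \cite{Mohnke}, in the
product form used for instance by Guo and Zhou \cite{GZ}. The one deep fact we
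quote is Polterovich's energy inequality for rational Lagrangians
\cite{Polterovich}, which is older and weaker than the theorem of Chekanov
\cite{Chekanov} used in \cite{Lisi}. That it suffices for Mohnke's argument is
noted by Shelukhin \cite{Shelukhin}.

The autonomous results are proved in Section~\ref{S:auto}, and the example is
given in Section~\ref{S:time}.

\section{The autonomous case}\label{S:auto}

Let $\phi_t$ be the flow of $X_H$. Let $\rho_t$ be the local flow on $\Sigma^*$
of the Reeb field $R=X_H/\lambda(X_H)$; it has the same oriented orbits as
$\phi_t$. Let $\psi_s$ be the local flow of the Liouville field $Y$, defined by
$i_Y\omega=\lambda$. The definitions and Cartan's formula give
\begin{equation}\label{E:basic}
\begin{gathered}
\lambda(R)=1,\qquad \lambda(Y)=0,\qquad dH(Y)=\lambda(X_H),\\
\rho_t^*(\lambda|_{\Sigma^*})=\lambda|_{\Sigma^*},\qquad
\psi_s^*\lambda=e^s\lambda .
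\end{gathered}
\end{equation}
For an interval $I$ and a set $Z$, we write
$\psi_I(Z)=\bigcup_{s\in I}\psi_s(Z)$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that no orbit is homoclinic to $x_0$. Using only (H), we will show:
\begin{itemize}
\item[$(*)$] If $\psi_s$ is defined on $\Sigma$ for all $s$ in an interval $I$ of
positive length, then for every $A>0$ the set $\psi_I(\Sigma^*)$ contains a
closed $C^1$ Lagrangian on which all periods of $\lambda$ lie in $A\Z$.
\end{itemize}

\emph{A Legendrian.} Write $T_{x_0}W=E^u\oplus E^s$ for the hyperbolic
splitting. Both summands are isotropic, hence of dimension $n$. The unstable
manifold theorem provides a closed $C^1$ disk $D$, centred at $x_0$ and tangent
to $E^u$, such that $\phi_{-t}(D)\subset D$ for $t\ge0$ and
$\phi_{-t}|_D\to x_0$ in $C^1$ as $t\to\infty$. The flow preserves $H$ and
$\omega$, so both vanish on $D$. Thus $\lambda|_D=dG$ with $G(x_0)=0$. Since
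$dG(X_H)>0$ on $D\setminus\{x_0\}$, the function $G$ decreases strictly to $0$
along backward orbits there, and in particular is positive there.

Fix $0<a<\min_{\partial D}G$, and let $\Lambda$ be a component of the regular
level $G^{-1}(a)$. It is a closed $(n-1)$-manifold in $\Sigma^*$ with
$\lambda|_\Lambda=0$. No orbit meets $\Lambda$ twice, because the backward orbit
of a point of $\Lambda$ lies in $\{G<a\}\subset D$.

\emph{The Reeb flow of $\Lambda$ exists for all $t\ge0$.} A trajectory of $R$
with finite forward lifetime eventually stays outside each compact subset of
$\Sigma^*$. As $\Sigma$ is compact, it converges to $x_0$. If it started on
$\Lambda\subset D$, its orbit would be homoclinic.

\emph{A trajectory of $Y$ meets $\Sigma^*$ at most once.} Since $G$ has a minimum
at $x_0$, the form $\lambda$ vanishes on $E^u$. In the same way its primitive on
a stable disk has a maximum at $x_0$, so $\lambda$ vanishes on $E^s$. Hence
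$Y(x_0)=0$, and a trajectory of $Y$ through $\Sigma^*$ misses $x_0$. By
\eqref{E:basic}, the restriction of $H$ to this trajectory has positive
derivative at each of its zeros. It therefore has only one zero.

\emph{The Lagrangian.} By these three facts, the map
\[
j:I\times(0,\infty)\times\Lambda\to W,\qquad j(s,t,x)=\psi_s(\rho_t(x)),
\]
is defined and injective. By \eqref{E:basic}, $j^*\lambda=e^s\,dt$. The map is an
immersion, since $Y$ is transverse to $\Sigma^*$, and since $\lambda(R)=1$ while
$\lambda$ vanishes on $\rho_t(\Lambda)$. Take a round circle in
$I\times(0,\infty)$, and rescale $t$ to obtain an ellipse $\gamma$ with
$\int_\gamma e^s\,dt=A$. Then
\[
L=j(\gamma\times\Lambda)
\]
is a closed embedded $n$-manifold, and $\lambda|_L$ is the pull-back of a form on
$\gamma$ with period $A$. So $L$ is Lagrangian, with periods in $A\Z$. This
proves $(*)$.

Now let $\Phi$ displace $\Sigma$. By compactness, it displaces $\psi_I(\Sigma)$
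for a small interval $I$ about $0$. With $A>2\|\Phi\|$, statement $(*)$
contradicts the theorem below.
\end{proof}

\begin{theorem}[Gromov \cite{Gromov}, Polterovich \cite{Polterovich}]
\label{T:energy}
Let $L$ be a closed Lagrangian in an exact symplectic manifold $(W,d\lambda)$ of
bounded geometry. Suppose the periods of $\lambda$ on $L$ lie in $A\Z$, where
$A>0$. Then every compactly supported Hamiltonian diffeomorphism $\Phi$ with
$\Phi(L)\cap L=\emptyset$ satisfies $\|\Phi\|\ge A/2$.
\end{theorem}

To match this with the references, note that by Stokes' theorem
$\omega(\pi_2(W,L))=mA\Z$ for an integer $m\ge0$. Gromov's theorem says that $L$
cannot be displaced if $m=0$, and Polterovich's gives $\|\Phi\|\ge mA/2$
otherwise.

The references treat smooth $L$, which is all we need when $H$ is smooth. The
$C^1$ case follows by approximation. In a suitable Darboux box about any of its
points, $L$ is the graph of $df$ with $f$ of class $C^2$. Replace $f$ by
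$f+\chi(\tilde f-f)$, where $\tilde f$ is smooth and $C^2$-close to $f$, and
$\chi$ is a cut-off equal to $1$ on a smaller ball. This change is $C^1$-small
and exact, so it preserves the periods. The new Lagrangian is smooth over the
smaller ball, and wherever the old one was. Finitely many such changes give a
smooth Lagrangian which $\Phi$ still displaces.

\begin{proof}[Proof of Theorem \ref{T:side}]
Suppose again that there is no homoclinic orbit. Choose $S>0$ with
$\psi_{[-2S,0]}(\Sigma)\subset V$, and put $N=\psi_{[-2S,-S]}(\Sigma^*)$. By what
we showed about the trajectories of $Y$, we have $N\subset V^-$, and
$N\cup\{x_0\}$ is compact. We will push $N$ into a compact subset of $V^-$, using
a Hamiltonian that is singular at $x_0$.

Take coordinates $z=(u,v)\in E^u\oplus E^s$ centred at $x_0$, and write
$X_H(z)=Mz+o(|z|)$ with $M$ linear. Choose inner products on $E^u$ and $E^s$, and
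$\mu>0$, so that $\langle Mu,u\rangle\ge\mu|u|^2$ and
$\langle Mv,v\rangle\le-\mu|v|^2$. Set $|z|^2=|u|^2+|v|^2$. Let $k$ be a smooth
function on $W\setminus\{x_0\}$ which near $x_0$ is given by
\[
k=\frac{|u|^2-|v|^2}{|z|}.
\]
This expression is homogeneous of degree one, so $dk$ and $X_k$ are bounded near
$x_0$. Moreover,
\[
dk(Mz)=\frac{|u|^2+3|v|^2}{|z|^3}\langle Mu,u\rangle
      -\frac{3|u|^2+|v|^2}{|z|^3}\langle Mv,v\rangle\ \ge\ \mu|z| .
\]
We have $dH(X_k)=-dk(X_H)$ and $H=O(|z|^2)$. Hence there are a ball
$B=\{|z|\le2r\}\subset V$ and a constant $c>0$ such that
\begin{equation}\label{E:push}
d\bigl(\sqrt{-H}\,\bigr)(X_k)=\frac{dk(X_H)}{2\sqrt{-H}}\ \ge\ c
\qquad\text{on } B\cap\{H<0\}.
\end{equation}

Let $\epsilon>0$ be small. A trajectory of $X_k$ starting in $N\cap\{|z|<r\}$ has
bounded speed, so it cannot leave $B$ by time $\epsilon$. By \eqref{E:push} it
cannot approach $x_0$. It therefore exists until time $\epsilon$, when it lies in
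$B\cap\{H\le-c^2\epsilon^2\}$. The rest of $N$ is a compact subset of $V^-$, and
so stays in $V^-$ until time $\epsilon$. Thus the time $\epsilon$ map $\theta$ of
$X_k$ sends $N$ into a compact set $K\subset V^-$.

The form $\theta^*\lambda-\lambda$ is exact. By $(*)$, the set $K$ therefore
contains a closed Lagrangian with periods in $A\Z$ for every $A>0$. Since $K$ is
displaceable in $W'$, this contradicts Theorem~\ref{T:energy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Weinstein}]
Put $\lambda=i_Y\omega$ and $H=F$. Then (H) holds, because $F$ is exhausting and
$\lambda(X_F)=dF(Y)$. Choose $\delta>0$ so that every value in $[-\delta,0)$ is
regular, and let $W'$ be the completion of $W_0=\{F\le-\delta\}$ by a cylindrical
end. Each backward trajectory of $Y$ in $\{F<0\}$ enters $W_0$. The flow of $Y$
thus identifies $\{F<0\}$ with an open subset of $W'$, preserving the primitives.
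The manifold $W'$ has bounded geometry and is subcritical, so all its compact
subsets are displaceable (Biran and Cieliebak \cite[Lemma 3.2]{BC}; see also
\cite{CE}). Now apply Theorem~\ref{T:side}.
\end{proof}

We return to hypothesis (P). In Section 2 of \cite{Lisi}, an action bound $b$ is
fixed first. A neighbourhood $U$ of $x_0$ is then chosen to miss the part of the
unstable manifold with action in $[a,b]$. The displacing map $\Phi$ and the width
$S'$ of a displaced collar depend on $U$, and the resulting estimate is
$(1-e^{-S'})(b-a)\le\|\Phi\|$. The contradiction comes from letting $b\to\infty$
with $U$ fixed. This presumes that $x_0$ is not in the closure of
\[
\Gamma=\bigcup_{t\ge0}\phi_t(\Lambda),
\]
whereas the absence of homoclinic orbits only supplies a separate $U$ for
each $b$.

If $\Gamma$ does miss an open neighbourhood $U$ of $x_0$, our proof works under
(P) as well. Indeed, our Lagrangians lie in
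$\psi_I(\Gamma)\subset\psi_I(\Sigma\setminus U)$, which is displaceable when $I$
is a small interval about $0$. So (P) implies that there is a homoclinic orbit or
that $\Gamma$ accumulates at $x_0$.

Removing the second alternative seems to be a different kind of problem, as an
observation going back to Sullivan \cite{Sullivan} and to Laudenbach and Sikorav
\cite{LS} indicates. Suppose that $\Sigma^*$ contains no non-empty compact
invariant set, so that every forward orbit in $\Sigma$ accumulates at $x_0$.
Given an open neighbourhood $U$ of $x_0$, take a smooth $\beta\ge0$ supported in
$U$ with $\beta(x_0)>0$, and put $f=\int_0^T(1-t/T)\,\beta\circ\phi_t\,dt$ near
$\Sigma$. For $T$ large, compactness gives
\[
df(X_H)=\frac1T\int_0^T\beta\circ\phi_t\,dt-\beta>0
\qquad\text{on }\Sigma\setminus U .
\]
The Hamiltonian flow of a smooth, compactly supported function that is
$C^1$-close to $f$ near $\Sigma$ then moves $\Sigma\setminus U$ into $\{H<0\}$ at
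once. Hence (P) holds automatically in this situation. The printed theorem would
therefore imply, with no displaceability assumption at all, that every level
satisfying (H) in a manifold of bounded geometry carries a homoclinic orbit or a
non-empty compact invariant set missing $x_0$. This resembles the Weinstein and
chord conjectures, and we know no proof of it in general.

\section{The time dependent case}\label{S:time}

The example is an autonomous saddle with no homoclinic orbit, viewed in a
rotating frame. The rotation adds $\pi|z|^2$ to the Hamiltonian. This makes it
proper and positive at infinity, but changes neither the time one map nor
$\lambda(X_H)-H$.

\begin{proof}[Proof of Proposition \ref{P:example}]
With $z=x+iy$, set
\[
h(z)=4\pi x^2-2\pi\log(1+|z|^2),\qquad
H_t(z)=\pi|z|^2+h(e^{-2\pi it}z).
\]
The flow of $\pi|z|^2$ is multiplication by $e^{2\pi it}$. The trajectories of
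$X_{H_t}$ are therefore the curves $e^{2\pi it}w(t)$, where $w$ is a trajectory
of $X_h$. The field $X_h$ grows at most linearly, so both flows are complete.

The quadratic part of $h$ at the origin is $2\pi(x^2-y^2)$, and that of $H_t$ is
a rotation of $\pi(3x^2-y^2)$. Both are non-degenerate and indefinite. Since $H$
and $h$ have the same time one map, (1) follows.

The Liouville field is $Y(z)=z/2$, and $dQ(Y)=Q$ for every quadratic form $Q$.
Hence
\[
\lambda(X_{H_t})-H_t=dH_t(Y)-H_t
=2\pi\left(\log(1+|z|^2)-\frac{|z|^2}{1+|z|^2}\right).
\]
This is positive for $z\ne0$ and tends to $+\infty$. Together with
$H_t\ge\pi|z|^2-2\pi\log(1+|z|^2)$, it gives (2) and (3).

Finally, along a trajectory of $X_h$ we have $\dot x=-\partial_yh$ and
$\dot y=\partial_xh$, so
\[
\frac{d}{dt}(xy)=4\pi\,\frac{(1+2|z|^2)\,x^2+y^2}{1+|z|^2}>0
\qquad\text{for }z\ne0 .
\]
A strictly increasing function cannot tend to $0$ at both ends. Thus $X_h$ has no
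orbit homoclinic to the origin. Rotations preserve $|z|$, so the same holds for
$X_{H_t}$.
\end{proof}

We note an unjustified point in the argument of \cite{Lisi}, in the second step
of Lemma 3.1. The time one map of a vector field pointing inward at infinity is
shown to exist there, and is then used as a diffeomorphism of $S^1\times M$. Such
a map need not be surjective.

\end{document}
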